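\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\rh}{\rho}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\tau}
\newcommand{\vh}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the extension of Whitney ultrajets by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

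\begin{abstract}
We give a short elementary proof of the theorem of Rainer and Schindl on the
extension of Whitney ultrajets of Roumieu type with controlled loss of
regularity. The proof applies to all pairs of weight functions.
\end{abstract}

\maketitle

\section{Introduction}

By Whitney's theorem \cite{Whitney34}, a jet on a compact set
$E\subseteq\R^n$ that is compatible with Taylor's formula has the form
$j^\infty_Ef:=(\p^\al f|_E)_{\al\in\N^n}$ for some $f\in C^\infty(\R^n)$. In
the ultradifferentiable setting the jet obeys bounds given by a weight function
$\si$, and one wants $f$ to obey bounds given by a weight function $\om$. We
write $\cB^{\{\si\}}(E)$ and $\cB^{\{\om\}}(\R^n)$ for the corresponding
Roumieu spaces \cite{BMT90}; they are defined in Section~\ref{sec:spaces}.

The case $\si=\om$ was settled by Bonet, Braun, Meise, and Taylor \cite{BBMT91}
and Abanin \cite{Abanin01}. For two weights, the problem was solved for a point
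by Bonet, Meise, and Taylor \cite{BMT92}, and for compact convex sets with
non-empty interior by Langenbruch \cite{Langenbruch94}. Rainer and Schindl
treated all compact sets. Their main result \cite[Theorem 1.3]{RS19} is the
equivalence of (1) and (3) in the following theorem, under the assumptions that
$\om$ is non-quasianalytic and concave, that $\si(t)=o(t)$, and that $\si$
satisfies a regularity condition called \emph{goodness}. They removed goodness
in \cite{RS20}; see also the survey \cite{Rainer22}. We shall need none of
these assumptions.

\begin{theorem}\label{main}
For weight functions $\om$ and $\si$ the following are equivalent:
\begin{enumerate}
\item $j^\infty_E(\cB^{\{\om\}}(\R^n))\supseteq\cB^{\{\si\}}(E)$ for every
compact $E\subseteq\R^n$.
\item $j^\infty_E(\cB^{\{\om\}}(\R^n))\supseteq\cB^{\{\si\}}(E)$ for some
non-empty compact $E\subseteq\R^n$.
\item There is $C>0$ such that
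$\int_1^\infty\frac{\om(tu)}{u^2}\,du\le C\si(t)+C$ for all $t>0$.
\end{enumerate}
\end{theorem}

(The inclusion in (1) is what \cite{RS19} calls surjectivity; cf.\
\cite[Theorem 1]{RS20}.)

The main implication is (3) $\Rightarrow$ (1). Its proofs in \cite{RS19,RS20}
glue Taylor polynomials by a partition of unity on Whitney cubes. The cut-off
functions are adapted from \cite{BBMT91} and rest on H\"ormander's
$L^2$-method. The polynomials are estimated through the sequences $M_k/k!$,
where $M$ bounds the jet. These sequences need not be log-convex, which is the
reason for goodness in \cite{RS19} and for two auxiliary families of sequences
in \cite{RS20}.

Our extension is a telescoping series
\[
  f=\sum_{k\ge0}\chi_k\,(g_{k+1}-g_k),
\]
where $g_k$ is a local average of Taylor polynomials of the jet and $\chi_k$ is
a cut-off function equal to $1$ near $E$. Both are made from one mollifier,
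which is an infinite convolution of box functions. We attach the degree of the
polynomials and the radius $r$ of the mollifier to the frequency $t=2^k$,
rather than to the distance from $E$. The factorials in Taylor's formula then
sum to a factor $e^{O(tr)}$, and $M_k/k!$ never appears. Both this factor and
the derivatives of the mollifier are controlled by the integral in (3); see
\eqref{eq:identity}. The $k$-th term of the series gains $e^{-c\si(t)}$ from
the jet, and this outweighs both losses once $\om$ is multiplied by a small
constant.

Several ingredients come from earlier work. Taylor polynomials whose degree
grows towards $E$ were used by Dyn'kin \cite{Dynkin80} and by Chaumat and
Chollet \cite{CC94}, whom \cite{RS19} follows. Telescoping series with
shrinking cut-offs are due to Paw{\l}ucki and Ple\'sniak \cite{PP88}, who used
interpolation polynomials on special compact sets; see \cite{Plesniak94} for
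ultradifferentiable functions. Averages of Taylor polynomials against a kernel
replace Whitney cubes, in finite smoothness, in \cite{Gudayol98}. Infinite
convolutions are classical \cite[Theorem 1.3.5]{Hormander83}, and adjusting
their first factors to a given scale goes back at least to Bruna
\cite{Bruna80}.

Section~\ref{sec:spaces} fixes the notation and Section~\ref{sec:mollifier}
provides the mollifier. We prove (3) $\Rightarrow$ (1) in
Section~\ref{sec:extension}. The implication (1) $\Rightarrow$ (2) is trivial.
The necessity of (3) is quoted from \cite{BMT92} in \cite{RS19}; to be
self-contained, we prove (2) $\Rightarrow$ (3) in Section~\ref{sec:necessity}.

\section{Spaces of ultradifferentiable functions and jets}\label{sec:spaces}

\subsection{Weight functions}

A \emph{weight function} is a continuous increasing
$\om:[0,\infty)\to[0,\infty)$ with $\om(0)=0$ such that $s\mapsto\om(e^s)$ is
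convex and
\[
  \om(2t)=O(\om(t)),\qquad \om(t)=O(t),\qquad \log t=o(\om(t))
  \qquad\text{as }t\to\infty.
\]
Passing to $\max\{\om-\om(1),0\}$ affects neither the spaces below nor
condition (3). So we assume that all weight functions vanish on $[0,1]$.

For any increasing $\om\ge0$ we put
\[
  \ka_\om(t):=\int_1^\infty\frac{\om(tu)}{u^2}\,du
  =t\int_t^\infty\frac{\om(u)}{u^2}\,du\in[0,\infty],\qquad t>0.
\]
The two expressions show that $\ka_\om$ is increasing and that
\begin{equation}\label{eq:kappa}
  \om(t)\le\ka_\om(t),\qquad \ka_\om(2t)\le2\ka_\om(t).
\end{equation}

\subsection{Weight sequences}

A \emph{weight sequence} is a sequence $M_k=\mu_1\cdots\mu_k$, $M_0=1$, with
$1\le\mu_1\le\mu_2\le\cdots\to\infty$. It satisfies $M_jM_k\le M_{j+k}$. The
quotients of a weight sequence $N$ are denoted by $\nu_j$. We set
\begin{equation}\label{eq:omM}
  \om_M(t):=\sup_{k\in\N}\log\frac{t^k}{M_k}=\sum_{j\ge1}\log^+\frac t{\mu_j},
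  \qquad \ka_M:=\ka_{\om_M}.
\end{equation}
The supremum is attained at $k=\#\{j:\mu_j<t\}$.

A weight function $\om$ gives rise to the sequences
\[
  W^\xi_k:=\sup_{t\ge1}\,t^ke^{-\om(t)/\xi},\qquad k\in\N,\ \xi>0.
\]
They are log-convex, increase in $k$ and $\xi$, and satisfy $W^\xi_0=1$ and
$(W^\xi_k)^{1/k}\to\infty$. So they are weight sequences; they form the weight
matrix of \cite{RS14,RS19}. The sequences belonging to $\si$ are denoted by
$S^\xi$. The next lemma is well known (cf.\ \cite[Section 5]{RS14}).

\begin{lemma}\label{lem:matrix}
Let $\om$ be a weight function and $\xi>0$.
\begin{enumerate}
\item $\om(t)/\xi-\log t\le\om_{W^\xi}(t)\le\om(t)/\xi$ for all $t\ge1$.
\item For each $\rh\ge1$ there is $H\ge1$ such that
$\rh^kW^\xi_k\le e^{1/\xi}\,W^{H\xi}_k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The upper bound holds by definition. Let $\la\ge0$ be the slope of a
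supporting line of $s\mapsto\om(e^s)/\xi$ at $s=\log t$. Then
$u^\la e^{-\om(u)/\xi}$ is maximal at $u=t$. For $k=\lfloor\la\rfloor$ we get
$W^\xi_k\le t^{k+1}e^{-\om(t)/\xi}$, which gives the lower bound.

(2) Choose $H$ with $\om(\rh t)\le H\om(t)+H$ for all $t$. Then
$\rh^kt^ke^{-\om(t)/\xi}\le e^{1/\xi}(\rh t)^ke^{-\om(\rh t)/(H\xi)}$.
\end{proof}

\subsection{Ultradifferentiable functions and Whitney ultrajets}

Let $M$ be a weight sequence and $\rh\ge1$. The Banach space $\cB^M_\rh(\R^n)$
consists of all $f\in C^\infty(\R^n)$ such that
$|\p^\al f|\le C\rh^{|\al|}M_{|\al|}$ on $\R^n$ for some $C$ and all $\al$. The
norm is the least such $C$.

For a jet $F=(F^\al)_{\al\in\N^n}$ of continuous real functions on a compact
set $E$, and for $a,b\in E$ and $p\in\N$, let
\[
  T^p_aF(x):=\sum_{|\al|\le p}F^\al(a)\frac{(x-a)^\al}{\al!},\qquad
  (R^p_aF)^\al(b):=F^\al(b)-\p^\al T^p_aF(b).
\]
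We also put $T^{-1}_aF:=0$. The Banach space $\cB^M_\rh(E)$ consists of all $F$
such that, for some $C$, all $a,b\in E$, and all $|\al|\le p$,
\[
  |F^\al(a)|\le C\rh^{|\al|}M_{|\al|},\qquad
  |(R^p_aF)^\al(b)|\le C\rh^{p+1}M_{p+1}
  \frac{|b-a|^{p+1-|\al|}}{(p+1-|\al|)!}.
\]
Again the norm is the least such $C$. For $X=\R^n$ or $X=E$ one defines
\begin{equation}\label{eq:spaces}
  \cB^{\{M\}}(X):=\bigcup_{\rh\ge1}\cB^M_\rh(X),\qquad
  \cB^{\{\om\}}(X):=\bigcup_{\xi>0}\cB^{\{W^\xi\}}(X)
  =\bigcup_{\xi>0}\cB^{W^\xi}_1(X).
\end{equation}
The last equality follows from Lemma~\ref{lem:matrix}(2).

\section{A convenient mollifier}\label{sec:mollifier}

Let $N$ be a weight sequence with $\ka_N(1)<\infty$. For $t\ge1$ put
\[
  r(t):=\sum_{j\ge1}\frac1{\max\{t,\nu_j\}}.
\]
This is a positive decreasing function of $t$. The integral
$\int_1^\infty u^{-2}\log^+(su)\,du$ equals $s$ if $0<s\le1$ and $1+\log s$ if
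$s\ge1$. Taking $s=t/\nu_j$ and summing over $j$, we obtain from
\eqref{eq:omM} that
\begin{equation}\label{eq:identity}
  \ka_N(t)=\om_N(t)+t\,r(t).
\end{equation}
In particular, $r(t)$ is finite.

\begin{lemma}\label{lem:mollifier}
For each $t\ge1$ there is a non-negative $\vh_t\in C^\infty(\R^n)$ with
integral $1$ and support in $[-r(t),r(t)]^n$ such that
\[
  \|\p^\al\vh_t\|_{L^1}\le e^{\om_N(t)}N_{|\al|},\qquad\al\in\N^n.
\]
\end{lemma}

\begin{proof}
Let $a_j:=1/\max\{t,\nu_j\}$ and $h_j:=\frac1{2a_j}\mathbf 1_{[-a_j,a_j]}$. The
convolution $\psi:=h_1*h_2*\cdots$ is a probability measure on $[-r(t),r(t)]$,
namely the law of a sum of independent variables with densities $h_j$. The
distribution $h_j'$ is a measure of total variation $1/a_j$. Hence
\[
  \psi^{(k)}=h_1'*\cdots*h_k'*(h_{k+1}*h_{k+2}*\cdots)
\]
is a measure of total variation at most $(a_1\cdots a_k)^{-1}$. As this holds
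for all $k$, $\psi$ is a smooth function. Put
$\vh_t(x):=\psi(x_1)\cdots\psi(x_n)$. Since $1/a_j$ increases with $j$,
\[
  \|\p^\al\vh_t\|_{L^1}\le\prod_{j=1}^{|\al|}\max\{t,\nu_j\}
  =N_{|\al|}\prod_{j=1}^{|\al|}\max\Big\{\frac t{\nu_j},1\Big\}
  \le N_{|\al|}\,e^{\om_N(t)}.\qedhere
\]
\end{proof}

\section{The extension theorem}\label{sec:extension}

\subsection{Preliminaries}

We need one estimate for Taylor polynomials. It allows the base point and the
degree to change at the same time.

\begin{lemma}\label{lem:taylor}
Let $F\in\cB^M_1(E)$ have norm at most $1$. Let $0\le p\le q$ be integers and
$\ep,\ta>0$ such that $M_j\le\ep\ta^j$ for $p\le j\le q$. Then, for all
$a,b\in E$, $x\in\R^n$, and $\al\in\N^n$,
\[
  |\p^\al(T^{q-1}_bF-T^{p-1}_aF)(x)|
  \le2\ep\,\ta^{|\al|}\exp\big(\ta|a-b|+\ta\sqrt n\,|x-a|\big).
\]
\end{lemma}

\begin{proof}
The polynomial $D:=T^{q-1}_bF-T^{p-1}_aF$ has degree less than $q$, and
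\[
  \p^\be D(a)=-(R^{q-1}_bF)^\be(a)+
  \begin{cases}0&\text{if }|\be|<p,\\ F^\be(a)&\text{if }p\le|\be|<q.\end{cases}
\]
The first term is bounded by
$\ep\ta^q|a-b|^{q-|\be|}/(q-|\be|)!\le\ep\ta^{|\be|}e^{\ta|a-b|}$, and the
second by $\ep\ta^{|\be|}$. Thus
$|\p^\be D(a)|\le2\ep\ta^{|\be|}e^{\ta|a-b|}$ for all $\be$. Now expand
$\p^\al D$ at $a$ and use
$\sum_\ga\ta^{|\ga|}|(x-a)^\ga|/\ga!=\exp(\ta\sum_i|x_i-a_i|)$.
\end{proof}

\subsection{The extension theorem}

The construction involves only two weight sequences.

\begin{theorem}\label{thm:extension}
Let $M$ and $N$ be weight sequences such that, for some constant $A$,
\begin{equation}\label{eq:hyp}
  36n\,\ka_N(t)\le\om_M(t)+A,\qquad t\ge1.
\end{equation}
Let $E\subseteq\R^n$ be compact. Then there is a linear map
$\cB^M_1(E)\to\cB^N_3(\R^n)$, $F\mapsto f$, of norm at most $8e^AN_1$ such that
$j^\infty_Ef=F$.
\end{theorem}

\begin{proof}
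We may assume that $E\ne\emptyset$ and that $F$ has norm at most $1$; the
formula for $f$ will be linear in $F$. With the notation of
Section~\ref{sec:mollifier}, put for $k\in\N$
\[
  t_k:=2^k,\qquad K_k:=\ka_N(t_k),\qquad r_k:=\sqrt n\,r(t_k),\qquad
  p_k:=\#\{j:\mu_j<t_k\}.
\]
Then $r_k$ decreases, $p_k$ increases to $\infty$, $p_0=0$, and $\vh_{t_k}$ is
supported in $\{|x|\le r_k\}$. By \eqref{eq:identity} and \eqref{eq:kappa},
\begin{equation}\label{eq:costs}
  \sqrt n\,t_kr_k\le nK_k,\qquad \om_N(t_k)\le K_k,\qquad
  \om_N(t_{k+1})\le2K_k.
\end{equation}
Let $\ep_k:=e^{-\om_M(t_k)}$. We have $M_{p_k}=\ep_kt_k^{p_k}$, and
$\mu_j<t_{k+1}$ for $j\le p_{k+1}$. Therefore
\begin{equation}\label{eq:gain}
  M_j\le\ep_k\,t_{k+1}^j\qquad\text{for }p_k\le j\le p_{k+1}.
\end{equation}

Let $d(y)$ be the distance from $y$ to $E$, and fix a dense sequence in $E$.
For $y\notin E$ let $\hat y$ be its first term with $|y-\hat y|<2d(y)$, and for
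$y\in E$ let $\hat y:=y$. Then $y\mapsto\hat y$ is a Borel map, and
$|\hat y-a|\le3|y-a|$ for all $a\in E$. Write $P_{k,a}:=T^{p_k-1}_aF$ and
define
\[
  g_k(x):=\int_{\R^n}\vh_{t_k}(x-y)\,P_{k,\hat y}(x)\,dy,\qquad
  \chi_k:=\vh_{t_k}*\mathbf 1_{\{d\le2r_k\}}.
\]
The coefficients of $P_{k,\hat y}$ are bounded Borel functions of $y$. So $g_k$
is smooth and may be differentiated under the integral. Note that $g_0=0$. The
function $\chi_k$ equals $1$ on $\{d\le r_k\}$, has support in $\{d\le3r_k\}$,
and satisfies
\begin{equation}\label{eq:chi}
  |\p^\al\chi_k|\le e^{K_k}N_{|\al|},
\end{equation}
by Lemma~\ref{lem:mollifier}. We will show that the required extension is
\begin{equation}\label{eq:f}
  f:=\sum_{k\ge0}\chi_k\,(g_{k+1}-g_k).
\end{equation}

\begin{claim*}
If $a\in E$, $|x-a|\le3r_k$, and $\ell\in\{k,k+1\}$, then for all $\al$
\begin{equation}\label{eq:claim}
  |\p^\al(g_\ell-P_{k,a})(x)|\le2e^{A-2K_k}\,2^{|\al|}N_{|\al|}.
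\end{equation}
\end{claim*}

\noindent\emph{Proof of the claim.}
Since $\vh_{t_\ell}$ has integral $1$, the Leibniz rule gives
\[
  \p^\al(g_\ell-P_{k,a})(x)=\sum_{\be\le\al}\binom\al\be
  \int\p^{\al-\be}\vh_{t_\ell}(x-y)\;\p^\be(P_{\ell,\hat y}-P_{k,a})(x)\,dy.
\]
Only points $y$ with $|x-y|\le r_k$ contribute. For these, $|y-a|\le4r_k$ and
$|\hat y-a|\le12r_k$. By \eqref{eq:gain}, Lemma~\ref{lem:taylor} applies with
$p=p_k$, $q=p_\ell$, $\ep=\ep_k$, and $\ta=t_{k+1}=2t_k$. Together with
\eqref{eq:costs} and $\ta^j\le e^{\om_N(\ta)}N_j$ it yields
\[
  |\p^\be(P_{\ell,\hat y}-P_{k,a})(x)|
  \le2\ep_k\,t_{k+1}^{|\be|}\,e^{30\sqrt n\,t_kr_k}
  \le2\ep_k\,e^{(30n+2)K_k}N_{|\be|}.
\]
Moreover, $\|\p^{\al-\be}\vh_{t_\ell}\|_{L^1}\le e^{2K_k}N_{|\al-\be|}$, by
Lemma~\ref{lem:mollifier} and \eqref{eq:costs}. Since
$N_{|\al-\be|}N_{|\be|}\le N_{|\al|}$, the left-hand side of \eqref{eq:claim}
is at most $2\ep_ke^{34nK_k}2^{|\al|}N_{|\al|}$. The claim follows, because
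$\ep_k\le e^{A-36nK_k}$ by \eqref{eq:hyp}.

\medskip
\noindent\emph{End of proof.}
Each $x$ in the support of $\chi_k$ lies within $3r_k$ of some $a\in E$. Using
\eqref{eq:claim} for both values of $\ell$, we get
$|\p^\al(g_{k+1}-g_k)(x)|\le4e^{A-2K_k}2^{|\al|}N_{|\al|}$. By \eqref{eq:chi}
and the Leibniz rule,
\[
  \big|\p^\al\big(\chi_k(g_{k+1}-g_k)\big)\big|
  \le4e^{A-K_k}\,3^{|\al|}N_{|\al|}\qquad\text{on }\R^n.
\]
Since $e^{-K_k}\le e^{-\om_N(t_k)}\le N_12^{-k}$, the series \eqref{eq:f}
converges in $\cB^N_3(\R^n)$, and its sum has norm at most $8e^AN_1$.

Finally, let $a\in E$ and $\al\in\N^n$. The sum of the first $k$ terms of
\eqref{eq:f} equals $g_k$ near $a$, and $\p^\al P_{k,a}(a)=F^\al(a)$ as soon as
$p_k>|\al|$. So \eqref{eq:claim} with $x=a$ and $\ell=k$ gives
$\p^\al f(a)=\lim_k\p^\al g_k(a)=F^\al(a)$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{main}]
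Let $F\in\cB^{\{\si\}}(E)$. By \eqref{eq:spaces}, $F\in\cB^M_1(E)$ with
$M=S^\xi$ for some $\xi>0$. Lemma~\ref{lem:matrix}(1) and $\log t=o(\si(t))$
show that $\si(t)=O(\om_M(t))$. So, by (3), there is $C>0$ with
$\ka_\om\le C\om_M+C$ on $[1,\infty)$. Take $N:=W^{36nC}$. By
Lemma~\ref{lem:matrix}(1),
\[
  36n\,\ka_N(t)\le\ka_\om(t)/C\le\om_M(t)+1,\qquad t\ge1.
\]
Theorem~\ref{thm:extension} extends $F$ to a function in
$\cB^N_3(\R^n)\subseteq\cB^{\{\om\}}(\R^n)$.
\end{proof}

\subsection{A consequence for Denjoy--Carleman classes}

The following corollary is not needed for Theorem~\ref{main}. It should be
compared with \cite[Theorem 30]{CC94} and \cite[Section 5.4]{RS19}, where
$\mu_k/k$ and $\nu_k/k$ are required to be increasing, respectively almost
increasing.

\begin{corollary}
Let $M$ and $N$ be weight sequences with $\ka_N\le C\om_M+C$. Suppose that $M$
has moderate growth, i.e., $M_{j+k}\le H^{j+k}M_jM_k$ for some $H\ge1$. Then
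$j^\infty_E(\cB^{\{N\}}(\R^n))\supseteq\cB^{\{M\}}(E)$ for every compact
$E\subseteq\R^n$.
\end{corollary}

\begin{proof}
From $M_{2k}\le H^{2k}M_k^2$ we get $2\om_M(t)\le\om_M(Ht)$. Choose $m\in\N$
with $2^m\ge36nC$. Given $\rh\ge1$, let $\la:=\rh H^m$. Then
$36n\,\ka_N(t/\la)\le\om_M(t/\rh)+2^m$, which is \eqref{eq:hyp} for the
sequences $(\rh^kM_k)$ and $(\la^kN_k)$.
\end{proof}

\section{Necessity of the integral condition}\label{sec:necessity}

We extend the jets of exponentials and then estimate the Laplace transform of a
flat function, as in the classical complex-analytic proof of the
Denjoy--Carleman theorem. For related arguments see \cite{BMT92,Abanin01}. We
use the Poisson inequality (e.g.\ \cite[Chapter III]{Koosis88}): if $G$ is
bounded and continuous on $\{\Re z\ge1\}$ and holomorphic in the interior, then
\begin{equation}\label{eq:poisson}
  \log|G(t)|\le\frac1\pi\int_\R\frac{\log|G(1+i(t-1)u)|}{1+u^2}\,du,
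  \qquad t>1.
\end{equation}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem~\ref{main}]
After a translation, $0\in E\subseteq\{x_1\le0\}$. Let $X:=\cB^{S^1}_1(E)$. For
integers $m\ge1$, let $X_m$ be the set of all $F\in X$ that have an extension
of norm at most $m$ in $\cB^{W^m}_1(\R^n)$. These sets are convex and
symmetric, they are closed by the Arzel\`a--Ascoli theorem, and they cover $X$
by (2). By Baire's theorem, some $X_m$ is a neighborhood of $0$. So, with
$N:=W^m$, there is $C>0$ such that each jet in the unit ball of $X$ has an
extension of norm at most $C$ in $\cB^N_1(\R^n)$.

Fix $t\ge2$. On the half-space $\{x_1\le0\}$, the $j$-th derivative of
$x\mapsto e^{tx_1-\si(t)}$ with respect to $x_1$ is at most
$t^je^{-\si(t)}\le S^1_j$. By Taylor's formula in the variable $x_1$, the jet
of this function on $E$ lies in the unit ball of $X$. Restricting an extension
to the $x_1$-axis, we obtain $v\in C^\infty(\R)$ with
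\[
  v^{(j)}(0)=t^je^{-\si(t)},\qquad |v^{(j)}|\le CN_j,\qquad j\in\N.
\]
Then $w:=v'-tv$ is flat at $0$ and $|w^{(j)}|\le2CtN_{j+1}$. The function
\[
  G(z):=\frac1z\int_0^\infty w(s)e^{-zs}\,ds
\]
is holomorphic for $\Re z>0$. Since $w(s)e^{-ts}=(v(s)e^{-ts})'$, we have
$G(t)=-e^{-\si(t)}/t$. Integrating by parts $j$ times gives
$|G(z)|\le2CtN_{j+1}|z|^{-j-1}$ for $\Re z\ge1$ and all $j\in\N$, whence
\[
  |G(z)|\le2CN_1t\,e^{-\om_N(|z|)},\qquad\Re z\ge1.
\]
We insert this in \eqref{eq:poisson}, use $|1+i(t-1)u|\ge t|u|/2$, and note
that $1+u^2\le2u^2$ for $|u|\ge1$. The result is
\[
  -\si(t)-\log t\le\log(2CN_1t)-\frac1\pi\,\ka_N(t/2).
\]
Here $C$ and $N$ do not depend on $t$. By \eqref{eq:kappa} and
$\log t=o(\si(t))$, it follows that $\ka_N(t)=O(\si(t))$. Finally,
Lemma~\ref{lem:matrix}(1) gives $\ka_\om(t)\le m(\ka_N(t)+\log t+1)$ for
$t\ge1$. So $\ka_\om(t)=O(\si(t))$ as $t\to\infty$. Since $\ka_\om$ is
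increasing, this is (3).
\end{proof}

\end{document}
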